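\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shs}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\BDC}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\BEC}{\mathsf{E}^{\mathrm{b}}}
\newcommand{\TT}{\mathsf{T}}
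\newcommand{\enh}{\mathsf{E}}
\newcommand{\Rc}{{\R\text{-}\mathrm{c}}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\ind}{\mathrm{I}\,}
\newcommand{\dr}{\mathcal{DR}}
\newcommand{\solE}{\mathcal{S}ol^{\enh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\rhom}{\mathsf{R}\mathcal{H}om}
\newcommand{\rsect}{\mathsf{R}\varGamma}
\newcommand{\ctens}{\mathbin{\mathop\otimes\limits^+}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Holonomic D-modules and constructible sheaves]
{Irregular Riemann-Hilbert correspondence with values in ordinary constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Agnolo and Kashiwara embedded the triangulated category of holonomic $\D$-modules on a complex manifold $X$ into a category of ind-sheaves with one extra real variable.

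We show that neither ind-sheaves nor the extra variable are needed once the exponential factors are prescribed. In any dimension, holonomic complexes with prescribed factors are equivalent to an explicit full subcategory of the derived category of $\R$-constructible sheaves on $X$ itself. This covers every finite family of holonomic complexes, and gives the classical de Rham functor on the regular ones. We also show that, on a projective manifold of positive dimension, no single functor can do this for all exponential factors at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\numberwithin{equation}{section}

\subsection{}
Let $X$ be a complex manifold. By \cite{Kas84}, the de Rham functor $\dr_X$ identifies regular holonomic complexes of $\D_X$-modules with $\C$-constructible complexes of sheaves. D'Agnolo and Kashiwara \cite{DK16} removed the assumption of regularity. Their functor
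\begin{equation}\label{eq:DK}
\dr^\enh_X\colon\BDC_\hol(\D_X)\longrightarrow\BEC_\Rc(\ind\C_X)
\end{equation}
is fully faithful and has a left inverse $\Psi^\enh_X$. The price is a much larger target. Its objects are ind-sheaves \cite{KS01} and, as in Tamarkin's work \cite{Tam08}, they live on $X\times\R$.

\subsection{}
The essential image of \eqref{eq:DK} has been determined by Mochizuki \cite{Moc22}, through restriction to curves, and by Ito \cite{Ito20}, through normal forms along strata. The target has been recast in terms of subanalytic sheaves on $X\times\R$ \cite{Kas16,Ito23}, and of graded modules over a Novikov ring \cite{Kuw21}. All these versions keep the extra variable, or a grading which stands for it.

Ordinary sheaves on $X$ are known to suffice for meromorphic connections of fixed formal type on a curve. There one draws the Stokes filtration in an annulus around each pole, the radius taking the place of the extra variable (see \cite{KKP08,STWZ19,Say26}). Conjectures of Kontsevich and of Kuwagaki (see \cite{Kuw21}) relate holonomic $\D$-modules to Fukaya categories of $T^*X$. In view of \cite{NZ09}, it is then natural to ask for a description by constructible sheaves on $X$ in general. To our knowledge, none was available.

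\subsection{}
We give such a description for holonomic complexes on any complex manifold. It implies that \emph{the triangulated category generated by finitely many holonomic complexes embeds fully faithfully into $\BDC_\Rc(\C_X)$, by a functor which is $\dr_X$ on regular objects}.

The mechanism is already visible for the modules generated by $e^{\lambda z}$, $\lambda\in\C^\times$, on the projective line. Their tempered de Rham complexes are built from the half-planes $\{\Re\lambda z>-c\}$ by letting $c\to+\infty$, and so do not distinguish $\lambda$ from $2\lambda$. Keep $c$ finite instead, and cut on both sides:
\[
B_\lambda=\{z\in\C\,;\,-c<\Re\lambda z\leq c\}.
\]
Then $\RHom(\C_{B_\lambda},\C_{B_\mu})$ is dual to $\rsect_c(B_\lambda\cap B_{-\mu};\C)[2]$. It is $\C$ if $\lambda=\mu$ and vanishes otherwise, exactly as for the $\D$-modules.

\subsection{}
In general, we prescribe exponential factors by a \emph{holomorphic atlas} $\fA$ (Definitions~\ref{def:atlas} and~\ref{def:hol}). This is a locally finite cover of $X$ by locally closed subanalytic sets $V$, each carrying a finite set $\shf$ of real functions. One should think of $V$ as a sector in a complex stratum, and of $\shf$ as the real parts of the factors allowed on $V$. We denote by $\BDC_\fA(\D_X)$ the category of holonomic complexes whose enhanced de Rham complex is built, on each $V$, from the exponentials of the functions in $\shf$.

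A \emph{system of bands} $\fB$ attaches to each $f\in\shf$ a locally closed set
\[
B(V,f)=\{x\in V\,;\,-c(x)<\tilde f(x)\leq c(x)\},
\]
where $\tilde f-f$ is bounded and $c$ is a positive continuous function on $X$. We denote by $\BDC_\fB(\C_X)$ the full subcategory of $\BDC_\Rc(\C_X)$ whose objects are built, on each $V$, from the constant sheaves on the bands $B(V,f)$.

\begin{theorem*}
Let $X$ be a complex manifold.
\begin{enumerate}[{\rm(i)}]
\item Any finite family of objects of $\BDC_\hol(\D_X)$ lies in $\BDC_\fA(\D_X)$ for some holomorphic atlas $\fA$.
\item Any holomorphic atlas $\fA$ has a system of bands $\fB$ for which there is an equivalence of triangulated categories
\[
\dr^\fB_X\colon\BDC_\fA(\D_X)\isoto\BDC_\fB(\C_X)\subset\BDC_\Rc(\C_X).
\]
\item On regular objects, $\dr_X^\fB$ is isomorphic to $\dr_X$.
\end{enumerate}
\end{theorem*}

\subsection{}
One would like a single fully faithful functor $\BDC_\hol(\D_X)\to\BDC_\Rc(\C_X)$ extending $\dr_X$. We prove that there is none as soon as $X$ contains a compact curve. On the projective line, even the ind-sheaves in \eqref{eq:DK} cannot be removed for all modules at once (see \S\ref{sse:sharp}). So the dependence on $\fA$ cannot be avoided. The bands also depend on choices, and we make no claim about perversity or microsupports.

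\subsection{}
The core of the proof is Theorem~\ref{thm:real}, a statement on $\R$-constructible enhanced ind-sheaves over any field and any real analytic manifold. We lift them to sheaves on $X\times\R$, and take cohomology along the window $-c<t\leq c$. The second operation is modelled on the action windows of Floer theory. For suitable lifts, o-minimality shows that neither step changes the morphisms.

To pass to $\D$-modules we use \eqref{eq:DK}, the structure theorem of Kedlaya \cite{Ked11} and Mochizuki \cite{Moc11}, and the results of \cite{Moc22,Ito20}.

\subsection{}
Section~\ref{se:not} collects notations and some lemmas on definable families. Section~\ref{se:window} gives a condition under which the window functor preserves morphisms. In Section~\ref{se:bands} we arrange for this condition to hold, and deduce the topological equivalence. Holomorphic atlases are studied in Section~\ref{se:hol}. The theorem above and the two impossibility results are proved in Section~\ref{se:RH}.

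\numberwithin{equation}{subsection}

\section{Notations and complements}\label{se:not}

We use the notations of \cite{KS90,DK16}. Let $\kk$ be a field and $M$ a real analytic manifold, countable at infinity. In a triangulated category, $\langle A_i\rangle$ is the smallest strictly full triangulated subcategory which contains the objects $A_i$ and is stable by direct summands.

\subsection{Enhanced ind-sheaves}
Let $\pi\colon M\times\R\to M$ be the projection, $t$ the coordinate of $\R$, and $\overline\R=[-\infty,+\infty]$. A function on a subset of $M$ is called subanalytic if its graph is subanalytic in $M\times\overline\R$.

Denote by $\TT(M)$ the category of those $F\in\BDC_\Rc(\kk_{M\times\R_\infty})$ for which $\kk_{\{t\geq0\}}\ctens F\isoto F$. It is a full subcategory of the ordinary derived category $\BDC(\kk_{M\times\R})$. If $T_a$ denotes translation by $a\geq0$ in $t$, there are natural morphisms $F\to T_aF$. Set
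\[
Q\colon\TT(M)\to\BEC_\Rc(\ind\kk_M),\qquad Q(F)=\kk^\enh_M\ctens F.
\]
If $F$ vanishes outside $\pi^{-1}$ of a compact set, \cite[Proposition 4.7.9]{DK16} gives
\begin{equation}\label{eq:stab}
\Hom(QF,QF')\simeq\varinjlim_{a\to+\infty}\Hom(F,T_aF').
\end{equation}
The functor $e(G)=Q(\pi^{-1}G\otimes\kk_{\{t\geq0\}})$ is fully faithful on $\BDC_\Rc(\kk_M)$, by \cite[Proposition 4.7.15]{DK16}.

Let $Z\subset M$ be locally closed and subanalytic, and let $f\colon Z\to\R$ be subanalytic and lower semicontinuous. Set
\[
\kk_{Z,f}=\kk_{\{x\in Z,\ t\geq f(x)\}}\in\TT(M),\qquad E(Z,f)=Q(\kk_{Z,f}).
\]
If $g-f$ is non-negative and bounded, then $E(Z,f)\isoto E(Z,g)$. Indeed, $\kk_{\{f\leq t<g\}}$ has no non-zero morphism to its translates for $a\gg0$, so $Q$ kills it by \eqref{eq:stab}. If $f$ and $g$ are continuous, then
\begin{equation}\label{eq:hom}
\RHom(\kk_{Z,f},\kk_{Z,g})\simeq\rsect(\{g\leq t\},\{g\leq t<f\})\simeq\rsect(Z,\{g<f\}).
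\end{equation}
Here and below, the cohomology of spaces and of pairs has coefficients in $\kk$.

For an object $A$ of $\BDC_\Rc(\kk_M)$, $\TT(M)$ or $\BEC_\Rc(\ind\kk_M)$, we write $A_Z$ for $\kk_Z\otimes A$ or $\pi^{-1}\kk_Z\otimes A$. The functors $Q$ and $e$ commute with this operation.

\begin{lemma}\label{lem:loc}
The following hold in each of these three categories.
\begin{enumerate}[{\rm(i)}]
\item If $Z\cap\overline{Z'}=\varnothing$, then $\Hom(A_Z,A'_{Z'})=0$.
\item If $Z$ is the disjoint union of relatively open subanalytic subsets $Z_i$, forming a locally finite family in $M$, then $\Hom(A_Z,A')\simeq\prod_i\Hom(A_{Z_i},A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows by adjunction for the open set $M\setminus\overline{Z'}$.

(ii) Morphisms are computed by the global sections of the complexes $\rhom$, $\mathsf R\pi_*\rhom$ or $\mathcal Hom^\enh$ on $M$, whose formation is local. Hence the complex attached to $(A_Z,A')$ is the direct sum of those attached to the pairs $(A_{Z_i},A')$. This sum is locally finite, so it is also a product.
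\end{proof}

\subsection{Definable families}
Definable means globally subanalytic. Through an analytic embedding of $M$, any relatively compact subanalytic subset of $M\times\overline\R{}^m$ is regarded as definable. We use the triangulation and monotonicity theorems, definable choice and Hardt's triviality theorem (see \cite{Dri98,DM96}).

An inclusion $A'\subset A$ is called \emph{acyclic} if $H^*(A)\isoto H^*(A')$. For $p\in\R^m$, ``$p\gg0$'' means that all coordinates of $p$ are large. An \emph{escaping curve} is a definable curve $p(s)$, $s\gg0$, whose coordinates are continuous and increase strictly to $+\infty$.

\begin{lemma}\label{lem:curve}
Let $A'_p\subset A_p$, $p\in\R^m$, be a definable family of inclusions. Assume that along every escaping curve they are acyclic for $s\gg0$. Then they are acyclic for $p\gg0$.
\end{lemma}

\begin{proof}
By Hardt's theorem, the set of $p$ where the inclusion is not acyclic is definable. If it meets $[s,+\infty[^m$ for every $s$, then it contains an escaping curve, by definable choice and monotonicity.
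\end{proof}

\begin{lemma}\label{lem:mono}
Let $A_p$, $p\in\R^m$, be a definable family which is decreasing in all variables, or increasing in all variables. Then the inclusion between $A_p$ and $A_{p'}$ is acyclic for $p'\geq p\gg0$.
\end{lemma}

\begin{proof}
We treat the decreasing case, the other being symmetric. Along an escaping curve, Hardt's theorem gives homeomorphisms $h_s\colon A_{p(s_0)}\to A_{p(s)}$ depending continuously on $s\geq s_0$. For $s_0\leq s\leq s'$, the maps $h_rh_{s'}^{-1}$, $r\in[s,s']$, deform the inclusion $A_{p(s')}\subset A_{p(s)}$ into a homeomorphism. So this inclusion is acyclic.

Now let $p(s)\leq p'(s)$ be two escaping curves. Given $s\gg0$, take $s'$ with $p(s')\geq p'(s)$. In the chain
\[
A_{p'(s')}\subset A_{p(s')}\subset A_{p'(s)}\subset A_{p(s)},
\]
both composites of two consecutive inclusions are acyclic. Hence all three inclusions are acyclic. We conclude by Lemma~\ref{lem:curve}, with parameters $(p,q)$ and $p'=\max(p,q)$.
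\end{proof}

Fix a locally finite partition of unity $\{\chi_n\}$ on $M$ by non-negative continuous subanalytic functions with compact support. A \emph{width} is a function $c=\sum_np_n\chi_n$ with all $p_n>0$. Over a relatively compact set, $c$ depends on finitely many $p_n$, and ``$c\gg0$'' means that these are all large. Positive constants are widths, and they are enough when $M$ is compact.

\begin{lemma}\label{lem:ends}
Let $R\subset M\times\R$ be definable, with $\pi(R)$ relatively compact. For $c\gg0$, the inclusions $R\cap\{t=c\}\subset R\cap\{t\geq c\}$ and $R\cap\{t=-c\}\subset R\cap\{t\leq-c\}$ are acyclic.
\end{lemma}

\begin{proof}
Let $c_s$ be the widths along an escaping curve. Over $\pi(R)$, the map $(x,s)\mapsto(x,c_s(x))$ is a definable homeomorphism from $\{s\geq s_0\}$ to $\{t\geq c_{s_0}\}$. By Hardt's theorem, the inverse image of $R$ is trivial over the half-line $s\gg0$. Lemma~\ref{lem:curve} now gives the first assertion, and the second is symmetric.
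\end{proof}

\section{The window functor}\label{se:window}

\subsection{Definition}
For a width $c$, set
\[
W_c\colon\BDC(\kk_{M\times\R})\to\BDC(\kk_M),\qquad W_c(F)=\mathsf R\pi_!(F\otimes\kk_{\{-c<t\leq c\}}).
\]
This functor commutes with $(\ast)_Z$ and sends $\TT(M)$ to $\BDC_\Rc(\kk_M)$. The direct images of the restrictions of $\kk_{Z,f}$ to $\{|t|\leq c\}$ and to $\{t=-c\}$ are $\kk_{\{f\leq c\}}$ and $\kk_{\{f\leq-c\}}$. Hence
\begin{equation}\label{eq:band}
W_c(\kk_{Z,f})\simeq\kk_{\{x\in Z\,;\,-c<f\leq c\}}.
\end{equation}

\subsection{Taut pairs}
In this subsection, $u,v\colon M\to\overline\R$ are subanalytic and lower semicontinuous functions, equal to $-\infty$ outside a compact set. Thus $\{t<u\}$ is open and $\{t\geq v\}$ is closed in $M\times\R$. Set
\[
R(u,v)=\{v\leq t<u\},\qquad R_c(u,v)=R_c^+\cup R_c^-,
\]
where
\[
R_c^+=R(u,v)\cap\{t\geq c\},\qquad R_c^-=R(u,v)\cap\{v\leq-c\}.
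\]
The sets $R_c^\pm$ are closed in $R(u,v)$, and they shrink as $c$ grows.

\begin{definition}
The pair $(u,v)$ is \emph{taut} if
\begin{enumerate}[{\rm(a)}]
\item $R(u,v+a)\subset R(u,v)$ is acyclic for $a\gg0$,
\item $R_c(u,v)\subset R(u,v)$ is acyclic for $c\gg0$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:mono}, both conditions may be checked on the inductive limit of the cohomology groups, hence on any cofinal system of sets. In particular, $(u,v)$ is taut if and only if $(u+a,v+a)$ is.

\begin{lemma}\label{lem:shift}
\begin{enumerate}[{\rm(i)}]
\item The pair $(u,v+a)$ is taut for $a\gg0$.
\item If $u$ or $v$ takes only the values $\pm\infty$, then $(u,v)$ is taut.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the family, decreasing in $a$ and $s$,
\[
A_{a,s}=R(u,v+a)\cap\bigl(\{t\geq s\}\cup\{v\leq-s\}\bigr).
\]
By Lemma~\ref{lem:mono} there is $s_0>0$ such that, for $a'\geq a\geq s_0$ and $s\geq s_0$, the inclusions $R(u,v+a')\subset R(u,v+a)$ and $A_{a',s}\subset A_{a,s}$ are acyclic. The first one gives (a).

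If moreover $a'\geq2s$, then $A_{a',s}=R(u,v+a')$, since $t\geq v+a'$ and $v>-s$ imply $t>s$. Hence $A_{a,s}\subset R(u,v+a)$ is acyclic for $a,s\geq s_0$. This gives (b), because $A_{a,s+a}\subset R_s(u,v+a)\subset A_{a,s}$.

(ii) In this case $(u,v+a)$ equals $(u+a,v+a)$ or $(u,v)$, and we apply (i).
\end{proof}

\subsection{Comparison of morphisms}
Let $S\subset M$ be locally closed, relatively compact and subanalytic. Choose a relatively compact subanalytic open set $U_S$ in which $S$ is closed. For a continuous subanalytic function $f\colon S\to\R$, define the lower semicontinuous function
\[
\hat f=f\ \text{ on }S,\qquad\hat f=+\infty\ \text{ on }U_S\setminus S,\qquad\hat f=-\infty\ \text{ on }M\setminus U_S.
\]

\begin{proposition}\label{pro:key}
Let $(S,f)$ and $(S',g)$ be as above, and set $F=\kk_{S,f}$, $F'=\kk_{S',g}$. Assume that $(\hat f,\hat g)$ is taut. Then, for $c\gg0$ over $U_S$, the maps
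\[
\Hom(QF,QF'[n])\longleftarrow\Hom(F,F'[n])\longrightarrow\Hom(W_cF,W_cF'[n])
\]
are bijective for all $n\in\Z$.
\end{proposition}

\begin{proof}
Set $u_0=\hat f$, and let $u_1$ be $+\infty$ on $U_S$ and $-\infty$ elsewhere. Define $v_0,v_1$ from $(S',g)$ in the same way. By Lemma~\ref{lem:shift}~(ii), all four pairs $(u_i,v_j)$ are taut. There are exact sequences
\begin{gather*}
0\to\kk_{\{t<u_0\}}\to\kk_{\{t<u_1\}}\to F\to0,\\
0\to F'\to\kk_{\{t\geq v_0\}}\to\kk_{\{t\geq v_1\}}\to0.
\end{gather*}
For a closed subset $Y\subset M\times\R$, the first one gives
\begin{equation}\label{eq:FY}
\RHom(F,\kk_Y)\simeq\rsect(Y\cap\{t<u_1\},\,Y\cap\{t<u_0\}).
\end{equation}

\smallskip\noindent(i)
By \eqref{eq:FY} and condition (a), the functor $\RHom(F,\ast)$ sends $\kk_{\{t\geq v_j\}}\to\kk_{\{t\geq v_j+a\}}$ to an isomorphism for $a\gg0$. The same then holds for $F'\to T_aF'$. By \eqref{eq:stab}, the left hand map is bijective.

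\smallskip\noindent(ii)
Call $H\in\BDC(\kk_{M\times\R})$ \emph{good} if $\Hom(F,H[n])\to\Hom(W_cF,W_cH[n])$ is bijective for all $n$. Good objects form a triangulated subcategory. So it is enough to show that $\kk_Y$ is good for $Y=\{t\geq v\}$, where $v$ is $v_0$ or $v_1$. Consider the closed sets
\[
Y_1=\{v\leq c\leq t\}\cup\{v\leq-c\leq t\},\qquad Y_2=\{v\leq c,\ -c\leq t\}.
\]
Since $Y_1\subset Y$ and $Y_1\subset Y_2$, it is enough to show that $\kk_{Y_2\setminus Y_1}$, $\kk_{Y_2}$ and $\kk_{Y\setminus Y_1}$ are good.

\smallskip\noindent(ii-1)
The right adjoint of $W_c$ is
\[
G\longmapsto\rhom(\kk_{\{-c<t\leq c\}},\pi^!G)\simeq\pi^{-1}G\otimes\kk_{\{-c\leq t<c\}}[1].
\]
(Divide $t$ by $c$ and use \cite[Proposition 3.4.4]{KS90}.) It is fully faithful, being an inverse image along an interval followed by an extension by zero and a shift. Hence the counit is an isomorphism, and every object in its image is good. This applies to $\kk_{Y_2\setminus Y_1}$, as
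\[
Y_2\setminus Y_1=\{-c<v\leq c\}\cap\{-c\leq t<c\}.
\]

\smallskip\noindent(ii-2)
We have $W_c(\kk_{Y_2})=0$, since a half-open interval has no cohomology with compact support. The set $Y_2\cap\{t<u_i\}$ retracts by deformation onto its slice $t=-c$. Thus \eqref{eq:FY} gives
\[
\RHom(F,\kk_{Y_2})\simeq\rsect(\{v\leq c\}\cap U_S,\ A_{c,c}),\quad\text{where }A_{c,c'}=\{v\leq c,\ u_0>-c'\}\subset M.
\]
The family $A_{c,c'}$ is increasing in $c$ and $c'$. By Lemma~\ref{lem:mono}, $A_{c,c}\subset A_{c,c+m}$ is acyclic for $c\gg0$ and all $m\geq0$. As the sets $A_{c,c+m}$ form an open exhaustion of $\{v\leq c\}\cap U_S$, we get $\RHom(F,\kk_{Y_2})=0$. So $\kk_{Y_2}$ is good.

\smallskip\noindent(ii-3)
The fibers of $(Y\setminus Y_1)\cap\{-c<t\leq c\}$ are empty or of the form $[v(x),c(x)[$. Hence $W_c(\kk_{Y\setminus Y_1})=0$, and we have to show that $\RHom(F,\kk_{Y\setminus Y_1})=0$. By \eqref{eq:FY}, it is enough that both inclusions
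\[
Y_1\cap\{t<u\}\subset R_c(u,v)\subset R(u,v)
\]
be acyclic for $u=u_0,u_1$. For the second one, this is condition (b).

For the first one, set $R=R(u,v)$ and write $Y_1\cap\{t<u\}$ as the union of the relatively closed sets $P^\pm=\{v\leq\pm c\leq t<u\}\subset R_c^\pm$. Note that $P^+\cap P^-=R_c^+\cap R_c^-$. The set $P^\pm$ retracts by deformation onto $R\cap\{t=\pm c\}$. We have $R_c^+=R\cap\{t\geq c\}$, while $R_c^-$ retracts by deformation onto $R\cap\{t\leq-c\}$ through $t\mapsto\min(t,-c)$. By Lemma~\ref{lem:ends}, the inclusions $P^\pm\subset R_c^\pm$ are therefore acyclic. We conclude by the Mayer-Vietoris sequence.
\end{proof}

\section{Atlases and bands}\label{se:bands}

\subsection{Statement}

\begin{definition}\label{def:atlas}
A \emph{chart} $(V,\shf)$ consists of a locally closed, relatively compact subanalytic set $V\subset M$ and a finite set $\shf$ of continuous subanalytic functions $V\to\R$. It \emph{fits} $K\in\BEC_\Rc(\ind\kk_M)$ if
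\[
K_V\in\langle E(V,f)\,;\,f\in\shf\rangle.
\]
An \emph{atlas} $\fA$ is a locally finite family of charts which cover $M$. We denote by $\BEC_\fA(\ind\kk_M)$ the full subcategory of those $K$ which are fitted by every chart of $\fA$.
\end{definition}

By \cite[Lemma 4.9.9]{DK16}, every $\R$-constructible enhanced ind-sheaf lies in some $\BEC_\fA(\ind\kk_M)$.

\begin{definition}
A \emph{system of bands} $\fB$ for $\fA$ consists of a width $c$ and, for each chart $(V,\shf)$ and each $f\in\shf$, a lower semicontinuous subanalytic function $\tilde f\colon V\to\R$ with $\tilde f-f$ bounded. Set $B(V,f)=\{x\in V\,;\,-c<\tilde f\leq c\}$. We denote by $\BDC_\fB(\kk_M)$ the full subcategory of those $G\in\BDC_\Rc(\kk_M)$ such that, for every chart,
\[
G_V\in\langle\kk_{B(V,f)}\,;\,f\in\shf\rangle.
\]
\end{definition}

\begin{theorem}\label{thm:real}
Any atlas $\fA$ has a system of bands $\fB$ for which there is an equivalence of triangulated categories
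\[
\Phi\colon\BEC_\fA(\ind\kk_M)\isoto\BDC_\fB(\kk_M).
\]
Moreover, $\Phi(e(G))\simeq G$ functorially in those $G\in\BDC_\Rc(\kk_M)$ with $e(G)\in\BEC_\fA(\ind\kk_M)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Cells}
For a non-empty set $S\subset M$, let $\shf_S$ be the finite set consisting of the zero function on $S$ and of the restrictions $f|_S$, where $f\in\shf$ and $(V,\shf)$ is a chart with $S\subset V$.

\begin{lemma}\label{lem:cells}
There is a locally finite partition $\shs$ of $M$ into locally closed, relatively compact subanalytic sets, called cells, with the following properties.
\begin{enumerate}[{\rm(a)}]
\item The domain of each chart is a union of cells.
\item If $S\neq S'$ and $S\cap\overline{S'}\neq\varnothing$, then $\dim S<\dim S'$.
\item For distinct $f,g\in\shf_S$, one has $f<g$ on $S$ or $g<f$ on $S$.
\item Each cell $S$ is homeomorphic to the interior of a closed simplex $\Delta$, in such a way that each $f-g$, for $f,g\in\shf_S$, extends to a continuous map $\Delta\to\overline\R$. Any union of the sets $\Delta_{f,g}=\{f-g=+\infty\}$ is a closed face of $\Delta$, possibly empty.
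\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subset M$ be a closed subanalytic set of dimension at most $d$, starting with $N=M$. Triangulate $N$ compatibly with the domains of the charts and with the sets $\{f<g\}$, where $f,g$ are zero or belong to charts. For an open $d$-simplex $\sigma$, let $\hat\sigma$ be the closure of the graph of
\[
(f-g)_{f,g\in\shf_\sigma}\colon\sigma\to\overline\R{}^{\,\shf_\sigma\times\shf_\sigma}
\]
in $M\times\overline\R{}^{\,\shf_\sigma\times\shf_\sigma}$. It is a compact definable set, in which $\sigma$ is open with complement of dimension $<d$.

Triangulate $\hat\sigma$ so that $\hat\sigma\setminus\sigma$ and the sets $\{f-g=+\infty\}$ are subcomplexes, and take the barycentric subdivision. Any subcomplex of the first triangulation meets any closed simplex of the subdivision in a single face.

We take as cells of dimension $d$ the open $d$-simplices of these subdivisions. They are open in $N$, and their complement is a closed subanalytic set of dimension $<d$. We repeat the construction with this complement.
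\end{proof}

Fix such a partition, and choose the open sets $U_S$ so that they form a locally finite family.

\begin{lemma}\label{lem:onecell}
Let $f,g\in\shf_S$. If $f\leq g$, or if $f-g$ is unbounded, then $(\hat f,\hat g)$ is taut.
\end{lemma}

\begin{proof}
We have $R(\hat f,\hat g)=\{x\in S,\ g\leq t<f\}$, which is empty if $f\leq g$. So assume that $g<f$ and that $f-g$ is unbounded. Then $R(\hat f,\hat g)$ is contractible and $\Delta_{f,g}\neq\varnothing$.

For a face $\Gamma$ of $\Delta$, set $H(\Gamma)=\varinjlim H^*(S\cap N)$, where $N$ ranges over the neighborhoods of $\Gamma$ in $\Delta$. Taking $N$ convex, we see that $H(\Gamma)=\kk$ if $\Gamma\neq\varnothing$.

The projection $\pi$ induces homotopy equivalences from the sets $R(\hat f,\hat g+a)$, $R_c^+$, $R_c^-$ and $R_c^+\cap R_c^-$ to
\[
\{f-g>a\},\quad\{f>c\},\quad\{g\leq-c\}\quad\text{and}\quad\{f>c,\ g\leq-c\}.
\]
Since $\Delta$ is compact, the inductive limits of their cohomologies are
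\[
H(\Delta_{f,g}),\quad H(\Delta_{f,0}),\quad H(\Delta_{0,g})\quad\text{and}\quad H(\Delta_{f,0}\cap\Delta_{0,g}).
\]
The first limit is $\kk$, which gives condition (a). The union $\Delta_{f,0}\cup\Delta_{0,g}$ is a face, and it contains $\Delta_{f,g}$. Hence one of these two faces contains the other, and the larger one is not empty. By the Mayer-Vietoris sequence, $\varinjlim_c H^*(R_c(\hat f,\hat g))=\kk$. This gives condition (b).
\end{proof}

\subsection{Lifting}
For $f\in\shf_S$, let $f^S$ be the largest element of $\shf_S$ such that $f^S-f$ is bounded. Choose $C_S$ with $0\leq f^S-f\leq C_S$ for all $f\in\shf_S$. Given a constant $\mu_S\geq0$, set
\[
\tilde\shf_S=\{f^S+\mu_S\,;\,f\in\shf_S\}.
\]
We choose the constants by induction on the dimension of the cells. The closure of a cell $S'$ meets finitely many other cells $S$, all of smaller dimension. By Lemma~\ref{lem:shift}~(i), we can take $\mu_{S'}$ so large that, for all such $S$,
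\begin{equation}\label{eq:mu}
\mu_{S'}\geq\mu_S+C_S
\end{equation}
and $(\hat f,\hat g)$ is taut for all $f\in\tilde\shf_S$, $g\in\tilde\shf_{S'}$. By Lemma~\ref{lem:onecell}, this tautness also holds for $S=S'$.

Next we choose a width $c=\sum p_n\chi_n$ such that $c>\mu_S+C_S$ on each $S$, and such that Proposition~\ref{pro:key} applies to all these taut pairs. This is possible, since each $p_n$ is subject to finitely many lower bounds.

Let $\TT_\shs\subset\TT(M)$ be the full subcategory of those $F$ such that
\[
F_S\in\langle\kk_{S,f}\,;\,f\in\tilde\shf_S\rangle\quad\text{for every cell }S.
\]
Define $\mathsf E_\shs\subset\BEC_\Rc(\ind\kk_M)$ and $\mathsf D_\shs\subset\BDC_\Rc(\kk_M)$ in the same way, using the generators $Q(\kk_{S,f})$ and $W_c(\kk_{S,f})$ respectively.

\begin{proposition}\label{pro:equiv}
The functors $Q\colon\TT_\shs\to\mathsf E_\shs$ and $W_c\colon\TT_\shs\to\mathsf D_\shs$ are equivalences.
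\end{proposition}

\begin{proof}
Let $\Theta$ be either functor, and let $Z_d$ be the union of the cells of dimension $d$. By Lemma~\ref{lem:cells}~(b), $Z_0\cup\dots\cup Z_d$ is closed, and each cell of dimension $d$ is open in it. Hence any object $A$ is an iterated extension of the objects $A_{Z_d}$.

\smallskip\noindent(i)
Let us show that $\Hom(F,F'[n])\to\Hom(\Theta F,\Theta F'[n])$ is bijective for $F,F'\in\TT_\shs$. By d\'evissage and Lemma~\ref{lem:loc}~(ii), we may assume that $F=F_S$ for a cell $S$, and that $F'=F'_{Z_d}$. Then $F'$ is the direct sum of finitely many objects $F'_{S'}$ with $S\cap\overline{S'}\neq\varnothing$, and of an object $F'_{Z'}$ with $S\cap\overline{Z'}=\varnothing$. By Lemma~\ref{lem:loc}~(i), the last summand contributes to neither side. For the others we reduce to $F=\kk_{S,f}$ and $F'=\kk_{S',g}$, where Proposition~\ref{pro:key} applies.

\smallskip\noindent(ii)
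Let $f_1<\dots<f_r$ be the elements of $\tilde\shf_S$, and set $P_i=\kk_{S,f_i}$. By \eqref{eq:hom}, $\RHom(P_i,P_j)$ vanishes for $i>j$, and is spanned by the restriction morphism for $i\leq j$. Hence the $P_i$ generate the bounded derived category of the linear quiver with $r$ vertices. Idempotents split in this category, and each of its objects is a finite direct sum of shifts of the sheaves $P_i$ and $\ker(P_i\to P_j)$, $i<j$.

It follows from (i) that $\Theta\colon\langle P_i\rangle\to\langle\Theta P_i\rangle$ is an equivalence. It sends the above sheaves to non-zero objects concentrated in degrees $0$ and $1$. (For $Q$, see \cite[Lemma 4.7.4]{DK16}.) So, if $F\in\langle P_i\rangle$ and $\Theta F$ is concentrated in degrees $[a,b]$, then $F$ is concentrated in degrees $[a-1,b]$.

\smallskip\noindent(iii)
Let $A$ be an object of the target. To show that it lies in the essential image, we may assume by (i) that $A=A_{Z_d}$. By (ii), for each cell $S\subset Z_d$ we have $A_S\simeq\Theta F^S$, with $F^S$ concentrated in a range of degrees independent of $S$. The locally finite sum $F=\bigoplus_SF^S$ thus lies in $\TT_\shs$. Lemma~\ref{lem:loc}~(ii) gives a morphism $\Theta F\to A$ which is an isomorphism on each cell, hence an isomorphism.
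\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Set $\Phi=W_c\circ Q^{-1}\colon\mathsf E_\shs\isoto\mathsf D_\shs$. It commutes with $(\ast)_Z$ for any locally closed union of cells $Z$.

\smallskip\noindent(i)
For a chart $(V,\shf)$ and $f\in\shf$, define $\tilde f$ by $\tilde f|_S=(f|_S)^S+\mu_S$ on each cell $S\subset V$. Then
\[
\mu_S\leq\tilde f-f\leq\mu_S+C_S\quad\text{on }S.
\]
In particular, $\tilde f-f$ is non-negative and bounded. It is continuous on each cell, and by \eqref{eq:mu} it is lower semicontinuous on $V$. We have thus defined a system of bands $\fB$.

The sheaf $\kk_{V,\tilde f}$ lies in $\TT_\shs$, and $Q(\kk_{V,\tilde f})\simeq E(V,f)$. By \eqref{eq:band},
\[
\Phi(E(V,f))\simeq\kk_{B(V,f)}.
\]
Since each cell lies in some chart, we have $\BEC_\fA(\ind\kk_M)\subset\mathsf E_\shs$ and $\BDC_\fB(\kk_M)\subset\mathsf D_\shs$. The conditions defining these two subcategories correspond under $\Phi$.

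\smallskip\noindent(ii)
Assume that $e(G)\in\mathsf E_\shs$. On a compact subanalytic subset $N$ of a cell $S$, the functions of $\tilde\shf_S$ are bounded. Hence $e(G_N)\in\langle e(\kk_N)\rangle$, and $G_N\in\langle\kk_N\rangle$ because $e$ is fully faithful. So $G|_S$ has locally constant cohomology. As $S$ is contractible, $G_S\in\langle\kk_S\rangle$.

Let $h$ be the function obtained as in (i) from the zero function on $M$. It is lower semicontinuous, and $0\leq h<c$. By the above, $F=\pi^{-1}G\otimes\kk_{\{t\geq h\}}$ lies in $\TT_\shs$. We have $QF\simeq e(G)$ and $W_cF\simeq G$, functorially in $G$.
\end{proof}

\section{Holomorphic atlases}\label{se:hol}

From now on $\kk=\C$, and $X$ is a complex manifold. An object of $\BEC_\Rc(\ind\C_X)$ is called \emph{holonomic} if it lies in the essential image of $\dr^\enh_X$, which is also that of $\solE_X$.

\subsection{Definition}
A \emph{sector} about a direction $\theta$ is a set $\{0<|z|<\varepsilon,\ |\arg z-\theta|<\varepsilon\}\subset\C$, with $\varepsilon$ small. A \emph{Puiseux germ} at $\theta$ is a function on such a sector given by a convergent series $\sum_{j\geq-N}a_jz^{j/m}$.

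\begin{definition}\label{def:hol}
Let $\gamma\colon(\C,0)\to X$ be a germ of holomorphic map. A family of charts is \emph{holomorphic along} $\gamma$ if, for every direction $\theta$, there are a sector $\sigma$ about $\theta$ and a chart $(V,\shf)$ of the family such that $\gamma(\sigma)\subset V$ and each $f\circ\gamma|_\sigma$, $f\in\shf$, is the real part of a Puiseux germ.

An atlas $\fA$ is \emph{holomorphic} if it is holomorphic along every germ. We then denote by $\BDC_\fA(\D_X)$ the full triangulated subcategory of those $\shm\in\BDC_\hol(\D_X)$ with $\dr^\enh_X(\shm)\in\BEC_\fA(\ind\C_X)$.
\end{definition}

\subsection{Existence}
We use the theorem of Kedlaya and Mochizuki in the form of \cite[Theorem 7.3.6]{DK16}. Let $\shm$ be a holonomic $\D_X$-module. Locally on $X$, there are a hypersurface $Z'$ and a projective map $q\colon Y\to X$ from a manifold, such that $q$ is an isomorphism over $X\setminus Z'$, the set $D=q^{-1}(Z')$ is a normal crossing divisor, and $(\mathsf Dq^*\shm)(*D)$ acquires a normal form after a local ramification along $D$.

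If $\shn$ has a normal form along $D$, each point of the real blow-up along $D$ has a neighborhood whose trace $V$ on the complement of $D$ satisfies
\begin{equation}\label{eq:sector}
\solE(\shn)_V\simeq\bigoplus\nolimits_iE(V,-\Re\varphi_i),
\end{equation}
for finitely many meromorphic functions $\varphi_i$ with poles on $D$. This follows from Corollary 9.4.12 and step (i) in the proof of Lemma 9.6.6 of \cite{DK16}.

\begin{proposition}\label{pro:exist}
Any finite family of holonomic objects lies in $\BEC_\fA(\ind\C_X)$ for some holomorphic atlas $\fA$.
\end{proposition}

\begin{proof}
If $\fA$ and $\fA'$ are holomorphic atlases, the charts $(V\cap V',\shf\cup\shf')$ form a holomorphic atlas which fits the objects fitted by either. So we may consider a single holonomic object $K$. We shall prove the following claim.

\begin{quote}
Let $Z\subset X$ be a closed analytic set and $N\subset Z$ a compact set. There is a finite family of charts fitting $K$ which is holomorphic along every germ $\gamma$ in $Z$ with $\gamma(0)\in N$.
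\end{quote}

To deduce the proposition, take a locally finite open cover $\{X_i\}$ of $X$ and compact sets $N_i\subset X_i$ which still cover $X$. Then apply the claim to $K|_{X_i}$, with $Z=X_i$ and $N=N_i$. The charts obtained cover $X$, as one sees from the constant germs.

The claim is local on $X$, and is clear if $\dim Z=0$. We argue by induction on $\dim Z$.

\smallskip\noindent(i)
Let $q\colon Y\to X$ be holomorphic, and let $(V,\shf)$ be a chart fitting $\enh q^{-1}K$. Let $V'\subset V$ be a locally closed subanalytic set which $q$ maps homeomorphically onto a locally closed set. By the projection formula, the chart $(q(V'),\{f\circ(q|_{V'})^{-1}\})$ fits $K$.

Assume now that $q$ is proper, that $q(Y)\subset Z$, and that $q$ is an isomorphism over $Z\setminus Z'$, where $Z'$ is analytic and $\dim Z'<\dim Z$. Germs contained in $Z'$ are covered by the induction hypothesis. Any other germ in $Z$ lifts to a germ in $Y$ which meets $q^{-1}(Z')$ at most at the origin. Taking $V'=V\setminus q^{-1}(Z')$, we see that it is enough to treat these lifted germs.

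\smallskip\noindent(ii)
Inverse images of holonomic objects are holonomic by \cite[Corollary 9.4.10]{DK16}. Thus, by (i) and resolution of singularities, we may assume $Z=X$. Write $K=\solE_X(\shm)$. A chart which fits $\solE_X(\bigoplus_nH^n\shm)$ also fits $K$, so we may assume that $\shm$ is a module. Apply (i) again, to the map $q$ of Kedlaya and Mochizuki. By \cite[Corollary 9.4.11]{DK16}, the module $\shn=(\mathsf Dq^*\shm)(*D)$ satisfies
\[
\solE_Y(\shn)\simeq(\enh q^{-1}K)_{Y\setminus D}.
\]

Working locally on $Y$, take a ramification $r\colon Y'\to Y$ such that $\mathsf Dr^*\shn$ has a normal form. In the real blow-up of $Y'$, the inverse image of our compact set is covered by finitely many subanalytic open sets whose traces $V$ satisfy \eqref{eq:sector} for $\mathsf Dr^*\shn$, and on which $r$ is injective. By (i), they give charts on $Y$.

Let $\gamma$ be a germ in $Y$ meeting $D$ at most at the origin. On a sector about $\theta$, it lifts to a map to $Y'$ given by convergent series in some $z^{1/m}$. This lift has a limit in the real blow-up as $z\to0$ and $\arg z\to\theta$. Hence it sends a smaller sector into one of the sets $V$, and it pulls back the $\varphi_i$ to Puiseux germs.
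\end{proof}

\subsection{Holonomicity}
In the following statement, (i) is \cite[Theorem 1.1]{Moc22}, and (ii) is contained in the one-dimensional case of \cite[Theorem 1.1]{Ito20}.

\begin{theorem}[Mochizuki, Ito]\label{thm:curve}
Let $\mathbb B\subset\C$ be the unit disc.
\begin{enumerate}[{\rm(i)}]
\item An object $K\in\BEC_\Rc(\ind\C_X)$ is holonomic if $\enh\gamma^{-1}K$ is holonomic for every holomorphic map $\gamma\colon\mathbb B\to X$.
\item An object $L\in\BEC_\Rc(\ind\C_{\mathbb B})$ is holonomic if every direction at every point of $\mathbb B$ has a sector $\sigma$ such that $L_\sigma$ is a finite direct sum of shifts of objects $E(\sigma,\Re\varphi)$, with $\varphi$ a Puiseux germ.
\end{enumerate}
\end{theorem}

Charts provide iterated extensions instead of direct sums. The next lemma fills this gap. It is a derived form of the classical strictness of morphisms of Stokes filtered local systems (see \cite{Sab13}, and compare \cite{PT24}). We give a direct proof.

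\begin{lemma}\label{lem:split}
Let $L\in\BEC_\Rc(\ind\C_{\mathbb B})$. Assume that every direction at $0$ has a sector $\sigma$ with $L_\sigma\in\langle E(\sigma,\Re\varphi_i)\rangle$, for finitely many Puiseux germs $\varphi_i$. Then every direction at $0$ has a sector as in Theorem~\ref{thm:curve}~{\rm(ii)}.
\end{lemma}

\begin{proof}
(i) Fix $\theta$, and work in the triangulated category of germs at $\theta$, whose morphisms are $\varinjlim_\sigma\Hom(L_\sigma,L'_\sigma)$. Denote by $E_\varphi$ the germ of $E(\sigma,\Re\varphi)$. It depends only on the polar part of $\varphi$, so we assume that all exponents in $\varphi$ are negative.

Write $\varphi\leq_\theta\psi$ if $\Re\varphi\leq\Re\psi$ on some sector about $\theta$. For $\varphi\neq\psi$, this means that the leading term of $\psi-\varphi$ has positive real part in the direction $\theta$. In that case, for some $\varepsilon>0$,
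\begin{equation}\label{eq:gap}
\Re(\psi-\varphi)\geq|z|^{-\varepsilon}\quad\text{on a sector about }\theta.
\end{equation}
By \eqref{eq:stab} and \eqref{eq:hom},
\[
\Hom(E_\varphi,E_\psi[n])\simeq\varinjlim_{\sigma,a}H^n(\sigma,\{\Re(\varphi-\psi)>a\}).
\]
If $\varphi\leq_\theta\psi$, this is $\C$ for $n=0$ and zero for $n\neq0$. Otherwise it vanishes for all $n$. Indeed, in the coordinate $w=\varphi-\psi$ the sectors are cofinal with convex regions, each of which meets every half-plane $\{\Re w>a\}$.

Let $\mathcal P_\theta$ be the additive category whose objects are finite lists $(\varphi_i)$ of polar parts, and whose morphisms $(\varphi_i)\to(\psi_j)$ are complex matrices $(d_{ji})$ with $d_{ji}=0$ unless $\varphi_i\leq_\theta\psi_j$. A bounded complex in $\mathcal P_\theta$ defines a complex of sums of sheaves $\C_{\sigma,\Re\varphi_i}$. By the above computation, this embeds $\mathsf K^{\mathrm b}(\mathcal P_\theta)$ fully faithfully into the category of germs.

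Now $\mathcal P_\theta$ is the union of the categories of finitely generated projective modules over the incidence algebras of finite posets. Hence idempotents split in $\mathsf K^{\mathrm b}(\mathcal P_\theta)$, and the germ of $L$ is represented by a complex which is \emph{minimal}, in the sense that $d_{ji}=0$ whenever $\varphi_i=\varphi_j$. Such a complex is unique up to isomorphism of complexes. We have to show that its total differential $d$ vanishes.

\smallskip\noindent(ii)
To a non-zero minor of a morphism $(\varphi_i)\to(\psi_j)$, with columns $I$ and rows $J$, attach the harmonic function
\[
h_{JI}=\Re\Bigl(\sum_{j\in J}\psi_j-\sum_{i\in I}\varphi_i\Bigr).
\]
A non-zero term of the determinant gives a bijection $i\mapsto j$ with $\varphi_i\leq_\theta\psi_j$. Hence $h_{JI}\geq0$ on a sector about $\theta$.

Let $r$ be the rank of $d$, and let $\ell$ be the minimum of the functions $h_{JI}$ over the non-zero minors of $d$ of size $r$. (If $r=0$, then $\ell=0$.) If $d'=gdg^{-1}$ is an isomorphic complex, the Cauchy-Binet formula writes each function attached to $d'$ as a sum of functions attached to $g$, $d$ and $g^{-1}$. Thus $\ell'\geq\ell$ on a sector, and $\ell'=\ell$ by symmetry. So the germ of $\ell$ at $\theta$ depends only on $L$.

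\smallskip\noindent(iii)
A minimal complex for $L$ at $\theta$ is also one at the nearby directions. Hence these germs patch to a function $\ell\geq0$ on a punctured disc. It is superharmonic, being locally a minimum of finitely many harmonic functions. Its mean on the circle $|z|=\rho$ is therefore a concave function of $\log\rho$, and so is $O(\log(1/\rho))$ as $\rho\to0$.

If $d\neq0$ at some $\theta$, then minimality and \eqref{eq:gap} give $\ell\geq|z|^{-\varepsilon}$ on a sector. This contradicts the estimate of the mean.
\end{proof}

\begin{proposition}\label{pro:holo}
If $\fA$ is a holomorphic atlas, every object $K$ of $\BEC_\fA(\ind\C_X)$ is holonomic.
\end{proposition}

\begin{proof}
Let $\gamma\colon\mathbb B\to X$ be holomorphic, and set $L=\enh\gamma^{-1}K$. If $\gamma(\sigma)\subset V$ for a chart $(V,\shf)$, then $L_\sigma\in\langle E(\sigma,f\circ\gamma)\,;\,f\in\shf\rangle$. Hence Lemma~\ref{lem:split} applies at each point of $\mathbb B$, and we conclude by Theorem~\ref{thm:curve}.
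\end{proof}

\section{Riemann-Hilbert correspondence}\label{se:RH}

\subsection{The equivalence}
Part (i) of the theorem in the introduction is Proposition~\ref{pro:exist}. The other two parts are contained in the following statement.

\begin{theorem}
Let $\fA$ be a holomorphic atlas on $X$, and take $\fB$ and $\Phi$ as in Theorem~\ref{thm:real}. Then
\[
\dr^\fB_X=\Phi\circ\dr^\enh_X\colon\BDC_\fA(\D_X)\longrightarrow\BDC_\fB(\C_X)
\]
is an equivalence of triangulated categories, with quasi-inverse $\Psi^\enh_X\circ\Phi^{-1}$. Its restriction to regular objects is isomorphic to $\dr_X$.
\end{theorem}

\begin{proof}
By \cite[Theorem 9.5.3]{DK16} and Proposition~\ref{pro:holo}, $\dr^\enh_X$ is an equivalence from $\BDC_\fA(\D_X)$ to $\BEC_\fA(\ind\C_X)$, with quasi-inverse $\Psi^\enh_X$. On regular objects it is isomorphic to $e\circ\dr_X$, by \cite[Proposition 9.5.4]{DK16}. It remains to apply Theorem~\ref{thm:real}.
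\end{proof}

\subsection{Necessity of the atlas}\label{sse:sharp}
In this subsection, functors are $\C$-linear and triangulated.

\begin{proposition}
Assume that $X$ contains a compact complex curve. Then no fully faithful functor $\BDC_\hol(\D_X)\to\BDC_\Rc(\C_X)$ is isomorphic to $\dr_X$ on regular objects.
\end{proposition}

\begin{proof}
Let $\varphi$ be a meromorphic function of degree $m>0$ on the normalization of an irreducible compact curve in $X$. Let $V\subset X$ be the set of smooth points of the curve which are not poles of $\varphi$. By \cite[Corollaries 9.4.10 and 9.4.12]{DK16}, we have $E(V,\Re\varphi)\simeq\dr_X^\enh(\shm)$ for some holonomic complex $\shm$. Suppose that the functor exists, and let $G$ be the image of $\shm$.

Let $Z$ be a point of $X$, or $X$ itself. Its dualizing complex $\omega_Z$ is the de Rham complex of a regular object. Hence
\begin{align*}
H^n_c(Z;G)^*&\simeq\Hom(G,\omega_Z[-n])\simeq\Hom\bigl(E(V,\Re\varphi),e(\omega_Z)[-n]\bigr)\\
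&\simeq\varinjlim_aH^n_c\bigl(\{x\in V\cap Z\,;\,\Re\varphi\leq a\}\bigr)^*.
\end{align*}
The last isomorphism follows from \eqref{eq:stab}, since $\pi^{-1}\omega_Z\otimes\C_{\{t\geq a\}}[1]$ is the Verdier dual of $\C_{Z\times]a,+\infty[}$.

Taking for $Z$ a point, we find that $G$ has stalk $\C$ on $V$ and zero elsewhere. As $G$ is $\R$-constructible, its Euler characteristic with compact support is $\chi_c(X;G)=\chi_c(V)$. On the other hand, for $a\gg0$ the set $\{\Re\varphi>a\}\subset V$ is a disjoint union of $m$ open half-planes. Taking $Z=X$, we find $\chi_c(X;G)=\chi_c(V)-m$, a contradiction.
\end{proof}

The lifting step alone already fails on the whole category, with no condition on regular objects.

\begin{proposition}
Let $\PP$ be the complex projective line. There is no functor $\Lambda\colon\BDC_\hol(\D_\PP)\to\TT(\PP)$ such that $Q\circ\Lambda\simeq\dr^\enh_\PP$.
\end{proposition}

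\begin{proof}
Suppose that $\Lambda$ exists. Since $\dr^\enh_\PP$ is full, $Q$ is surjective on morphisms between objects in the image of $\Lambda$.

For $p=(\alpha,\beta)\in\C^2$, set $f_p=\Re(\alpha z+\beta z^2)$ and $P_p=\C_{\{z\in\C,\ t\geq f_p(z)\}}$. The object $QP_p$ is holonomic, so it is isomorphic to $QF_p$ for some $F_p$ in the image of $\Lambda$. By \eqref{eq:stab}, this isomorphism and its inverse are represented by morphisms $P_p\to T_{N(p)}F_p$ and $F_p\to T_{N(p)}P_p$, for some integer $N(p)\geq0$. Hence, whenever $N(p),N(p')\leq N$, the map
\begin{equation}\label{eq:surj}
\Hom(P_p,T_{2N}P_{p'}[1])\to\varinjlim_a\Hom(P_p,T_aP_{p'}[1])
\end{equation}
is surjective.

If $\beta\neq\beta'$, then $f_p-f_{p'}=\Re w^2+\kappa$ in a suitable affine coordinate $w$, where
\[
\kappa=-\Re\frac{(\alpha-\alpha')^2}{4(\beta-\beta')}.
\]
By \eqref{eq:hom}, $\Hom(P_p,T_aP_{p'}[1])\simeq H^1(\C,\{\Re w^2>a-\kappa\})$. This is zero for $a<\kappa$, and its inductive limit is $\C$. So \eqref{eq:surj} is not surjective if $\kappa>2N$.

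By Baire's theorem, some set $\{p\,;\,N(p)\leq N\}$ is dense in a ball. The condition $\kappa>2N$ defines a non-empty open subset of the square of that ball. This is a contradiction.
\end{proof}

\end{document}
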